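\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[Strong factorization along a multisection]{Strong factorization of birational maps along a multisection}
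\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study proper birational maps between regular schemes of any dimension and characteristic. After the source and the target are multiplied by projective spaces, we construct sequences of blowings up with regular centers on both sides which make the map an isomorphism near a closed multisection. Resolution of singularities is not assumed. The same method shows that Abhyankar's local factorization conjecture holds for all quasi-excellent regular local rings once indeterminates are adjoined and the valuation is extended suitably. The original conjectures are not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Factorization after adjoining variables}
By a \emph{tower} we mean a finite sequence of blowings up with regular centers. The strong factorization conjecture predicts that a proper birational map between regular schemes becomes an isomorphism on suitable towers over its source and target. In this paper we prove a stabilized form of this statement.

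\begin{theorem}[See Theorem \ref{globalth}]\label{introglobal}
Let $\phi\colon Y\dashrightarrow X$ be a proper birational map between regular integral schemes of finite type over a field or over $\ZZ$. Assume that $\phi$ is an isomorphism on a common dense open subscheme $U$. Then there are a product $\bP$ of at most two projective spaces and towers
$$X'\to X\times\bP,\qquad Y'\to Y\times\bP$$
with the following properties.

(i) All centers are disjoint from the preimage of $U$.

(ii) The map $\phi\times\id$ identifies an open subscheme $T\subseteq Y'$ with an open subscheme of $X'$.

(iii) $T$ contains a regular subscheme $Z$, closed in both $X'$ and $Y'$, such that $Z\to X$ and $Z\to Y$ are proper, surjective and generically finite.
\end{theorem}

By (iii), every valuation of the function field with a center on $X$ extends to a valuation with a center on $T$. This consequence holds in greater generality.

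\begin{theorem}[See Theorem \ref{localth}]\label{introlocal}
Let $R\subseteq S$ be regular local rings with the same fraction field $K$, both dominated by a valuation ring $V$ of $K$. Assume that $R$ is quasi-excellent and $S$ is essentially of finite type over $R$. Then for some $N$ there is an extension $V'$ of $V$ to $K(y_1,\dots,y_N)$, containing the $y_j$, such that the localizations of $R[y]$ and $S[y]$ at the centers of $V'$ have a common iterated monoidal transform along $V'$.
\end{theorem}

From dimension three on, $S$ need not be an iterated monoidal transform of $R$, see \cite{Sally,Shannon}. When the exceptional locus has normal crossings, this one-sided factorization does exist after variables are adjoined.

\begin{theorem}[See Theorem \ref{onesidedth}]\label{introonesided}
Let $R\subseteq S$ be a local birational extension of regular local rings, essentially of finite type, which is a local isomorphism off a simple normal crossings divisor in $\Spec S$. Then for some $N$ the localization of $S[z_1,\dots,z_N]$ at $(\fm_S,z)$ is $R$-isomorphic to an iterated monoidal transform of a localization of $R[y_1,\dots,y_N]$.
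\end{theorem}

\begin{remark}
These results fall short of the conjectures that motivate them. Theorem \ref{introglobal} gives an isomorphism only near $Z$, and in Theorem \ref{introlocal} the extension $V'$ is ours to choose. We prove neither strong factorization for $\phi$ itself nor weak factorization in positive characteristic.
\end{remark}

\subsection{Motivation: factorization of birational maps}
Weak factorization, in which blowings up and down may alternate, is known in characteristic zero \cite{AKMW,W}. Abramovich and Temkin \cite{AT} freed one of its main steps, torification, from all assumptions on the characteristic. The resulting factorization theorem \cite{AT2} still needs a $\GG_m$-equivariant resolution of a birational cobordism which preserves the two ends. Resolution in positive characteristic has recently been announced, see \cite{PS} and the references there, but the existence of a regular model does not by itself supply these properties.

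Strong factorization was recently proved for threefolds over algebraically closed fields of characteristic zero by Tschinkel and Zhang \cite{TZ}. They settle the toric case and apply Cutkosky's toroidalization \cite{Cut07}. In higher dimension the toric case is known if weighted blowings up are allowed, by Adiprasito and Pak \cite{AP}.

The local version along a valuation is Abhyankar's conjecture; it is Theorem \ref{introlocal} with $N=0$. In characteristic zero it was proved by Cutkosky \cite{Cut99} and Karu \cite{Karu}, following Christensen \cite{Chr}. That proof rests on local monomialization, which fails for general extensions in positive characteristic \cite{Cut15}.

\subsection{Background}
All schemes are noetherian and separated. A birational map is \emph{proper} if the closure of its graph is proper over both factors. A \emph{monoidal transform} of a regular local ring is a local ring of a blowing up with regular center, taken at a point of the closed fiber. It is \emph{along $V$} if $V$ dominates it. We abbreviate simple normal crossings to snc.

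The only deep results we use are the theorems of de Jong and Gabber on alterations, stated in Section \ref{altsec}.

\subsection{Some tools}
Let $Z$ be a regular subscheme of a regular scheme $P$, and let $D\subset Z$ be an snc divisor. Blowing up the components of $D$ again and again produces thinner and thinner \emph{tubes} around $Z$. Proposition \ref{compareprop} shows that a thin tube is determined by the neighborhood of $Z\smallsetminus D$ and the conormal bundle of $Z$. This reduces factorization near $Z$ to linear algebra. The construction is modeled on N\'eron's smoothening process \cite[Chapter 3]{BLR}, with $(Z,D)$ in place of a trait. Blowings up of this kind are also used for composite valuations in local uniformization \cite{NS}.

The extra variables serve to embed a regular alteration $Z$. The second ingredient is that the two conormal bundles to be compared differ by the pullback of a sheaf of relative differentials (Lemma \ref{cokerlem}). That sheaf is known before $Z$ is chosen, so the alteration can be made to diagonalize it. Wild ramification and inseparability of the alteration play no role.

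\subsection{Further directions}
It would be interesting to know whether $X\times\PP^N$ and $Y\times\PP^N$ have isomorphic towers for large $N$. In characteristic zero, the analogue with a smooth projective variety $W$ in place of $\PP^N$ follows formally from weak factorization. Given a chain $X=X_0,\dots,X_k=Y$ of smooth projective varieties related by blowings up and down, take $W=X_1\times\dots\times X_{k-1}$ and perform the $k$ steps in separate factors.

\section{Tubes}

\subsection{Local models}

\subsubsection{Conventions}\label{convsec}
In this section we fix a regular local ring $C$, a regular system of parameters $\bar t_1,\dots,\bar t_d$ of $C$, and an integer $0\le r\le d$. By a \emph{monomial} we mean a monomial in $\bar t_1,\dots,\bar t_r$, or in chosen lifts of these elements. We write $C^\circ$ for the set of primes of $C$ which do not contain $\bar t_1\cdots\bar t_r$.

We also fix a regular local ring $O$ of dimension $c$ with residue field $\Frac(C)$.

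\subsubsection{The definition}
A \emph{local model} is a regular local subring $A\subseteq O$ such that the residue map of $O$ sends $A$ onto $C$, and $O$ is the localization of $A$ at the kernel $I_A$ of $A\to C$.

Since $A$ and $C$ are regular, any lifts $t_1,\dots,t_d\in A$ of the $\bar t_i$ and any minimal generators $e_1,\dots,e_c$ of $I_A$ form a regular system of parameters of $A$. The \emph{conormal lattice} of $A$ is the free $C$-module
$$\cC_A=I_A/I_A^2\ \subseteq\ \fm_O/\fm_O^2.$$

For a prime $w$ of $C$, let $A_w\subseteq O$ be the localization of $A$ at the preimage of $w$. Two local models $A$ and $B$ are \emph{comparable} if they are essentially of finite type over a common subring and $A_w=B_w$ for all $w\in C^\circ$.

\subsubsection{Localization at the origin}\label{originsec}
Suppose a subring $A'\subseteq O$ is mapped into $C$ by the residue map. Its \emph{localization at the origin} is its localization at the preimage of $\fm_C$. An element of a local model is a unit if and only if its image in $C$ is a unit. So a local model which contains $A'$ also contains this localization.

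\begin{lemma}\label{steplem}
Let $A$ be a local model, $1\le i\le r$ and $0\le s\le c$. Let $A'$ be the localization at the origin of $A[e_1/t_i,\dots,e_s/t_i]$. Then $A'$ is a local model comparable with $A$, it is a monoidal transform of $A$ with center $(t_i,e_1,\dots,e_s)$, and
$$I_{A'}=(e_1/t_i,\dots,e_s/t_i,e_{s+1},\dots,e_c).$$
\end{lemma}
\begin{proof}
The ring $A[e_1/t_i,\dots,e_s/t_i]$ is a chart of the blowing up along the given regular center, so it is regular. The element $t_i$ is a unit in $A_w$ for each $w\in C^\circ$, and in particular in $O$. Hence the chart lies in each $A_w$ and has the same localization there as $A$. Its quotient by the $c$ listed elements is a quotient of $A/I_A=C$ which still maps onto $C$ by the identity. So this quotient is $C$.
\end{proof}

\subsubsection{Tubes}\label{tubesec}
Set $\tau=t_1\cdots t_r$. The \emph{$m$-th tube} $A_m$ of $A$ is the localization at the origin of $A[e_1/\tau^m,\dots,e_c/\tau^m]$. It is obtained by applying Lemma \ref{steplem} with $s=c$, exactly $m$ times for each $i\le r$. Thus $A_m$ is a local model and an iterated monoidal transform of $A$. Writing $I_m$ for the kernel of $A_m\to C$, we have
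\begin{equation}\label{tubeeq}
I_AA_m=\tau^mI_m.
\end{equation}
Each center is the preimage of an ideal $(\bar t_i)$, so $A_m$ does not depend on the lifts.

\subsection{Comparison of tubes}

\subsubsection{Functions with monomial poles}
For a local model $A$ set
$$H=\bigcap_{w\in C^\circ}A_w,\qquad J=H\cap\fm_O.$$
Comparable local models have the same $H$ and the same $J$.

\begin{lemma}\label{estimatelem}
Keep this notation.

(i) The map $J/J^2\to\fm_O/\fm_O^2$ is injective.

(ii) For any $k\ge1$ and $a\in J^k$ there is $n\geq 0$ such that $a\in\tau^{km-n}I_m$ for all $m\ge n$.
\end{lemma}
\begin{proof}
Let $\Sigma\subset A$ consist of the elements whose image in $C$ is a unit times a monomial. We claim that $H=\Sigma^{-1}A$. The inclusion $\supseteq$ is clear. Conversely, write an element of $H$ in lowest terms as $b/s$, using that $A$ is factorial. Then the image of $s$ in $C$ lies in no prime $w\in C^\circ$. Since $C$ is factorial, $s\in\Sigma$.

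It follows that $J=\Sigma^{-1}I_A$. Hence $J/J^2$ is the localization of the free module $\cC_A$ at $\bar t_1\cdots\bar t_r$, which proves (i).

For (ii), write $a=b/s$ with $b\in I_A^k$ and $s\in\Sigma$. Then $s=u\mu+e$, where $u\in A^\times$, $\mu$ is a monomial and $e\in I_A$. Choose $n$ such that $\mu$ divides $\tau^n$. For $m\ge n$, equation \eqref{tubeeq} gives $e\in\mu I_m$, so $s/\mu$ is a unit of $A_m$. The same equation gives $b\in\tau^{km}I_m$, and (ii) follows.
\end{proof}

\begin{proposition}\label{compareprop}
Let $A$ and $B$ be comparable local models. Then,

(i) $B\subseteq A_m$ for all large $m$.

(ii) If $\cC_A=\cC_B$ then $A_m=B_m$ for all large $m$.
\end{proposition}
\begin{proof}
(i) The ring $B$ is the localization at the origin of a ring $\Lambda[b_1,\dots,b_l]$ with $\Lambda\subseteq A$. Choose $a_j\in A$ with the same image in $C$ as $b_j$. Then $b_j-a_j\in J$, so $b_j\in A_m$ for large $m$ by Lemma \ref{estimatelem}(ii). Now apply \S\ref{originsec}.

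(ii) Choose lifts $t'_i\in B$ of the $\bar t_i$ and set $\tau'=t'_1\cdots t'_r$. Since the lattices agree, there are $e'_j\in I_B$ with the same images in $\fm_O/\fm_O^2$ as the $e_j$. They generate $I_B$ by Nakayama's lemma. We have $t'_i-t_i\in J$, and $e'_j-e_j\in J^2$ by Lemma \ref{estimatelem}(i). Applying Lemma \ref{estimatelem}(ii) with $k=1$ and with $k=2$, we obtain for all large $m$ that
$$t'_i-t_i\in\tau I_m,\qquad e'_j-e_j\in\tau^mI_m.$$
By the first relation $t'_i/t_i\in1+I_m$ for $i\le r$, so $\tau'/\tau$ is a unit of $A_m$. By the second relation and \eqref{tubeeq}, we then have $e'_j/\tau'^{\,m}\in A_m$. Together with (i) and \S\ref{originsec}, this gives $B_m\subseteq A_m$. The opposite inclusion follows by symmetry.
\end{proof}

\section{Factorization along a regular subscheme}

\subsection{Models}

\subsubsection{The definition}
In this section all schemes are of finite type over a fixed noetherian base. We fix a regular integral scheme $Z$ with generic point $\eta$, and an snc divisor $D\subset Z$ with irreducible components $D_1,\dots,D_l$.

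A \emph{model} is a closed immersion of $Z$ into a regular integral scheme $P$. Its \emph{conormal lattice} is the vector bundle $\cC_P=\cI_Z/\cI_Z^2$ on $Z$. Two models $P$ and $Q$ are \emph{comparable} if we are given a birational map $Q\dashrightarrow P$ which is an isomorphism near $Z\smallsetminus D$ and is the identity on $Z\smallsetminus D$.

In this case $O=\cO_{P,\eta}=\cO_{Q,\eta}$, and we view $\cC_P$ and $\cC_Q$ as subsheaves of the constant sheaf $\fm_O/\fm_O^2$. For each $z\in Z$ the rings $\cO_{P,z}$ and $\cO_{Q,z}$ are comparable local models. Here $C=\cO_{Z,z}$, and $\bar t_1,\dots,\bar t_r$ define the components of $D$ through $z$.

\subsubsection{Global tubes}\label{pushsec}
Let $P'$ be the blowing up of a model $P$ along the regular subscheme $D_i\subset Z\subseteq P$. Since $D_i$ is a Cartier divisor on $Z$, the strict transform of $Z$ is isomorphic to $Z$. So $P'$ is a model comparable with $P$. At a point $z\in D_i$ its local ring is that of Lemma \ref{steplem} with $s=c$, and therefore
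\begin{equation}\label{pusheq}
\cC_{P'}=\cC_P(D_i).
\end{equation}
We define $P_m$ by blowing up $D_1,\dots,D_l$ in turn, and doing so $m$ times. It is a tower over $P$, and its local ring at $z\in Z$ is the $m$-th tube of $\cO_{P,z}$.

\begin{proposition}\label{globalcompare}
Let $P$ and $Q$ be comparable models. Then for all large $m$,

(i) The map $Q_m\dashrightarrow P$ is a morphism near $Z$.

(ii) If $\cC_P=\cC_Q$ then $Q_m\dashrightarrow P_m$ is an isomorphism between neighborhoods of $Z$.

In both cases the map is the identity on $Z$.
\end{proposition}
\begin{proof}
Let $Z_m\subseteq Z$ be the open set of points near which the assertion holds for a given $m$. Since the schemes are of finite type over the base, this can be tested on local rings. So the sets $Z_m$ cover $Z$ by Proposition \ref{compareprop}.

We have $Z_m\subseteq Z_{m+1}$. This is clear in case (i). In case (ii) it holds because the same centers are blown up on both sides. Since $Z$ is noetherian, $Z_m=Z$ for large $m$. The last assertion holds at $\eta$, and hence everywhere by separatedness.
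\end{proof}

\subsection{Changing the conormal lattice}

\subsubsection{Elementary enlargements}
Let $\cC$ be a vector bundle on $Z$. An \emph{elementary enlargement} of $\cC$ along $D_i$ is a sheaf $\cC'$ with $\cC\subseteq\cC'\subseteq\cC(D_i)$ such that $\cC'/\cC$ is a subbundle of the vector bundle $\cC(D_i)/\cC$ on $D_i$. Equivalently, at each point of $D_i$ there is a basis $e_1,\dots,e_c$ of $\cC$ such that
$$e_1/\bar t_i,\dots,e_s/\bar t_i,\ e_{s+1},\dots,e_c$$
is a basis of $\cC'$. Here and below, $\bar t_i$ denotes a local equation of $D_i$.

The local centers $(t_i,e_1,\dots,e_s)$ of Lemma \ref{steplem} depend on choices and need not glue. After one preliminary blowing up they do.

\begin{lemma}\label{elementarylem}
Let $P$ be a model and let $\cC'$ be an elementary enlargement of $\cC_P$ along $D_i$. Then there is a tower $P''\to P'\to P$ with centers over $D_i$ such that $P''$ is a model comparable with $P$ and $\cC_{P''}=\cC'(D_i)$.
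\end{lemma}
\begin{proof}
Let $P'$ be the blowing up along $D_i$. Its exceptional divisor is the projective bundle $E=\Proj\Sym(\cI_{D_i}/\cI_{D_i}^2)$, where $\cI_{D_i}$ is the ideal of $D_i$ in $P$. On $D_i$ we have inclusions of subbundles
$$\cW:=(\cC'/\cC_P)(-D_i)\ \subseteq\ \cC_P|_{D_i}\ \subseteq\ \cI_{D_i}/\cI_{D_i}^2.$$
Let $L\subseteq E$ be the common zero locus of the linear forms in $\cW$. It is a projective bundle over $D_i$, hence a regular closed subscheme of $P'$. Let $P''$ be the blowing up of $P'$ along $L$.

At a point $z\in D_i$, lift a basis adapted to $\cC'$ to generators $e_1,\dots,e_c$ of the ideal of $Z$ in $\cO_{P,z}$. In $\cO_{P',z}$ the ideals of $Z$ and of $L$ are
$$(e_1/t_i,\dots,e_c/t_i)\qquad\text{and}\qquad(t_i,e_1/t_i,\dots,e_s/t_i).$$
So $L\cap Z=D_i$ as schemes, and the strict transform of $Z$ in $P''$ is again $Z$. By Lemma \ref{steplem} its ideal at $z$ is
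$$(e_1/t_i^2,\dots,e_s/t_i^2,\ e_{s+1}/t_i,\dots,e_c/t_i).$$
The classes of these elements form a basis of $\cC'(D_i)$.
\end{proof}

\subsubsection{Monomial inclusions}
An inclusion $\cC\subseteq\cC''$ of vector bundles on $Z$ is \emph{monomial} if at each point there are a basis $f_1,\dots,f_c$ of $\cC''$ and monomials $\mu_1,\dots,\mu_c$ such that the $\mu_jf_j$ form a basis of $\cC$.

\begin{lemma}\label{chainlem}
Let $\cC\subseteq\cC''$ be vector bundles on $Z$ which agree off $D$.

(i) If all Fitting ideals of $\cC''/\cC$ are invertible then the inclusion is monomial.

(ii) A monomial inclusion is a composition of finitely many elementary enlargements.
\end{lemma}
\begin{proof}
(i) Let $M$ be a matrix of the inclusion over $C=\cO_{Z,z}$. The ideals $I_j(M)$ of its $j\times j$ minors are principal and non-zero. Since $C$ is local, some entry $a$ generates $I_1(M)$. Row and column operations bring $M$ to the block form $(a)\oplus M'$, where $a$ divides all entries of $M'$. Then
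$$I_{j+1}(M)=aI_j(M')+I_{j+1}(M')=aI_j(M'),$$
so the ideals $I_j(M')$ are principal. By induction $M$ can be diagonalized. The diagonal entries are units off $D$, so they are monomials up to units.

(ii) We use induction on $\sum a_i$, where $\sum a_iD_i$ is the divisor of the determinant. If this sum is zero then $\cC=\cC''$. Otherwise choose $i$ with $a_i>0$ and set $\cC'=\cC(D_i)\cap\cC''$. At a point of $D_i$ this sheaf has the basis $\mu'_jf_j$, where $\mu'_j=\mu_j/\bar t_i$ if $\bar t_i$ divides $\mu_j$, and $\mu'_j=\mu_j$ otherwise. Hence $\cC'$ is an elementary enlargement of $\cC$, and $\cC'\subseteq\cC''$ is a monomial inclusion with a smaller sum.
\end{proof}

\subsection{The factorization criterion}

\begin{lemma}\label{cokerlem}
Let $P$ and $Q$ be comparable models such that $h\colon Q\dashrightarrow P$ is a morphism near $Z$. Then $\cC_P\subseteq\cC_Q$ and $\cC_Q/\cC_P\cong\Omega_{Q/P}|_Z$.
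\end{lemma}
\begin{proof}
After shrinking $Q$ we can assume that $h$ is a morphism. The natural map $\cC_P\to\cC_Q$ is the identity at $\eta$, so it is an inclusion. Its cokernel is the conormal sheaf of $Z$ in $h^{-1}(Z)=Q\times_PZ$. This immersion is a section of the projection $Q\times_PZ\to Z$. The conormal sheaf of a section is the pullback of the sheaf of relative differentials, which here is $\Omega_{Q/P}|_Z$.
\end{proof}

\begin{theorem}\label{criterionth}
Let $P$ and $Q$ be comparable models. Assume that $Q\dashrightarrow P$ is a morphism near $Z$ and that all Fitting ideals of $\Omega_{Q/P}|_Z$ are invertible. Then there are towers $P'\to P$ and $Q'\to Q$ with centers over $D$ such that

(i) The strict transforms of $Z$ in $P'$ and in $Q'$ map isomorphically onto $Z$.

(ii) The map $Q'\dashrightarrow P'$ is an isomorphism between neighborhoods of these strict transforms, and is the identity on $Z$.
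\end{theorem}
\begin{proof}
By Lemmas \ref{cokerlem} and \ref{chainlem} there is a chain
$$\cC_P=\cC_0\subseteq\cC_1\subseteq\dots\subseteq\cC_n=\cC_Q$$
in which $\cC_j$ is an elementary enlargement of $\cC_{j-1}$ along a component $D_{i_j}$. Set $F_j=D_{i_1}+\dots+D_{i_j}$.

Elementary enlargements remain so after twisting by a line bundle. Applying Lemma \ref{elementarylem} $n$ times, we therefore obtain towers over $P$ with conormal lattices $\cC_j(F_j)$. The last of these lattices is $\cC_Q(F_n)$.

On $Q$ we blow up $D_{i_1},\dots,D_{i_n}$ in turn. By \eqref{pusheq} this gives the same lattice $\cC_Q(F_n)$. It remains to apply Proposition \ref{globalcompare}(ii) to the two resulting models.
\end{proof}

\section{Main factorization theorems}

\subsection{Alterations}\label{altsec}
An \emph{alteration} is a proper, surjective, generically finite morphism of integral schemes. Let $W$ be an integral scheme and $F\subsetneq W$ a closed subset. We use the following two results.

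(a) (de Jong, \cite[Theorems 4.1 and 8.2]{dJ}.) Assume that $W$ is of finite type over $k$, where $k$ is a field or $\ZZ$. Then there is an alteration $Z\to W$ such that $Z$ is regular and quasi-projective over $k$, and the preimage of $F$ lies in an snc divisor.

(b) (Gabber, \cite[Expos\'e VII, Th\'eor\`eme 1.1]{ILO}.) Assume that $W$ is quasi-excellent. Then $W$ has a finite covering in the alteration topology by regular integral schemes $Z_\alpha$, on each of which the preimage of $F$ lies in an snc divisor. In particular, the $Z_\alpha\to W$ are dominant, generically finite and of finite type, and each valuation of the function field with a center on $W$ extends to a valuation with a center on some $Z_\alpha$.

\subsubsection{Adapted alterations}\label{adaptedsec}
Let $W^\circ\subseteq W$ be a dense open subscheme and let $\cF$ be a coherent sheaf which vanishes on $W^\circ$. We say that $Z\to W$ is \emph{adapted} to $(W^\circ,\cF)$ if the preimage $D$ of $W\smallsetminus W^\circ$ is an snc divisor and all Fitting ideals of the pullback of $\cF$ are invertible.

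The morphisms in (a) and (b) can be chosen adapted. Indeed, first blow up the product of the ideal of $W\smallsetminus W^\circ$ and the Fitting ideals of $\cF$, and then apply (a) or (b) to the preimage of $W\smallsetminus W^\circ$. Fitting ideals commute with base change, and a divisor contained in an snc divisor is snc.

\subsection{Global factorization}

\begin{theorem}\label{globalth}
Let $k$ be a field or $\ZZ$. Let $\phi\colon Y\dashrightarrow X$ be a proper birational map between regular integral $k$-schemes of finite type, which is an isomorphism on a common dense open subscheme $U$. Then there are $\bP=\PP^N\times\PP^M$, towers $X'\to X\times\bP$ and $Y'\to Y\times\bP$, and a regular scheme $Z$ with closed immersions into $X'$ and $Y'$, such that

(i) All centers are disjoint from the preimage of $U$.

(ii) The map $\phi\times\id$ is an isomorphism between neighborhoods of $Z$ in $Y'$ and $X'$, and is the identity on $Z$.

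(iii) The morphisms $Z\to X$ and $Z\to Y$ are alterations.

If $\phi$ is a morphism then one can take $\bP=\PP^N$.
\end{theorem}
\begin{proof}
Step 1. {\it The case of a morphism.} Choose a regular quasi-projective alteration $Z\to Y$ adapted to $(U,\Omega_{Y/X})$, with snc divisor $D$, and choose an immersion $Z\to\PP^N_k$. The induced morphisms from $Z$ to $P=X\times\PP^N$ and to $Q=Y\times\PP^N$ are proper immersions, hence closed immersions.

The models $P$ and $Q$ are comparable because $Z\smallsetminus D$ lies over $U$. The sheaf $\Omega_{Q/P}|_Z$ is the pullback of $\Omega_{Y/X}$, so Theorem \ref{criterionth} applies. Its centers lie over $D$, which gives (i).

Step 2. {\it The general case.} Let $\Gamma$ be the closure of the graph of $\phi$. By separatedness, the preimage of $U$ under either projection of $\Gamma$ is $U$ itself. Choose a regular quasi-projective alteration $Z_0\to\Gamma$ adapted to $(U,0)$, with snc divisor $D_0$. As in Step 1, an immersion $Z_0\to\PP^N_k$ makes $P=X\times\PP^N$ and $Y\times\PP^N$ into comparable models of $(Z_0,D_0)$.

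By Proposition \ref{globalcompare}(i) there is a tower $Q\to Y\times\PP^N$ with centers over $D_0$ such that $Q\dashrightarrow P$ is a morphism near $Z_0$. The sheaf $\cF=\Omega_{Q/P}|_{Z_0}$ vanishes off $D_0$. Choose a regular quasi-projective alteration $Z\to Z_0$ adapted to $(Z_0\smallsetminus D_0,\cF)$, and an immersion $Z\to\PP^M_k$.

Then $Z$ is a closed subscheme of $Z_0\times\PP^M$, so $P\times\PP^M$ and $Q\times\PP^M$ are comparable models of $Z$. The restriction to $Z$ of their sheaf of relative differentials is the pullback of $\cF$. We conclude by Theorem \ref{criterionth}.
\end{proof}

\subsection{Local factorization}

\subsubsection{Factorization along a valuation}
We now turn to Abhyankar's problem.

\begin{theorem}\label{localth}
Let $R\subseteq S$ be regular local rings with the same fraction field $K$, both dominated by a valuation ring $V$ of $K$. Assume that $R$ is quasi-excellent and $S$ is essentially of finite type over $R$. Then there are $N$ and a valuation ring $V'$ of $K(y_1,\dots,y_N)$ such that

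(i) $V'\cap K=V$ and $y_1,\dots,y_N\in V'$.

(ii) The localizations of $R[y]$ and $S[y]$ at the centers of $V'$ have a common iterated monoidal transform along $V'$.
\end{theorem}
\begin{proof}
Set $X=\Spec R$. Write $S$ as a local ring of an integral affine $X$-scheme $Y$ of finite type. The regular locus of $Y$ is open by quasi-excellence, so we can assume that $Y$ is regular. Let $U\subseteq Y$ be a dense open subscheme on which $Y\to X$ is an open immersion.

By Gabber's theorem and \S\ref{adaptedsec}, there are a regular integral $Z\to Y$ adapted to $(U,\Omega_{Y/X})$ and an extension $V_Z$ of $V$ to the function field of $Z$ with a center $z\in Z$. Replace $Z$ by an affine neighborhood of $z$, and choose $N$ generators of the $R$-algebra $\cO(Z)$. They define closed immersions of $Z$ into $P=\Aff^N_X$ and $Q=\Aff^N_Y$. These are comparable models to which Theorem \ref{criterionth} applies. We obtain towers $P'\to P$ and $Q'\to Q$ with
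$$\cO_{P',z}=\cO_{Q',z}.$$

All schemes in the two towers have the same regular local ring $O$ at the generic point of $Z$. The lexicographic order with respect to a regular system of parameters of $O$ defines a valuation ring $V_O$ of $K(y)$ which dominates $O$ and has the same residue field. Let $V'\subseteq V_O$ be the preimage of $V_Z$. It is a valuation ring, and it dominates the local ring at $z$ of every scheme in the two towers. These local rings therefore form two sequences of monoidal transforms along $V'$, starting from localizations of $R[y]$ and $S[y]$. This proves (ii) and shows that $y_j\in V'$.

Finally, $K\subseteq O$, and the residue map of $O$ restricts to the given embedding of $K$ into the function field of $Z$. Hence $V'\cap K=V_Z\cap K=V$.
\end{proof}

\subsubsection{One-sided factorization}
If the exceptional locus already has normal crossings, no alteration is needed, and the lattices can be matched by a linear change of the new variables.

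\begin{theorem}\label{onesidedth}
Let $R\subseteq S$ be a local extension of regular local rings, essentially of finite type, with the same fraction field $K$. Assume that there is a part $\bar t_1,\dots,\bar t_r$ of a regular system of parameters of $S$ such that $S_\fq=R_{\fq\cap R}$ for every prime $\fq$ of $S$ which does not contain $\bar t_1\cdots\bar t_r$.

Then there are $N$ and coordinates $z_1,\dots,z_N$, obtained from $y_1,\dots,y_N$ by an affine transformation over $K$, such that $S[z]_{(\fm_S,z)}$ is an iterated monoidal transform of a localization of $R[y]$.
\end{theorem}
\begin{proof}
Write $S$ as a localization of $R[s_1,\dots,s_N]$. In the notation of \S\ref{convsec}, take $C=S$ and $O=K[y]_{(y-s)}$. The localization $A$ of $R[y]$ at the origin is a local model.

The classes of the $y_j-s_j$ form a $K$-basis of $\fm_O/\fm_O^2$. So there are $K$-linear forms $x_1,\dots,x_N$ in the $y_j-s_j$ whose classes form an $S$-basis of $\cC_A$. Then $B=S[x]_{(\fm_S,x)}$ is a local model with $\cC_B=\cC_A$.

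Let $w\in C^\circ$. By assumption $A_w$ is a localization of $S_w[y]$, so the classes of the $y_j-s_j$ form a basis of $\cC_A\otimes_SS_w$. Hence $x$ and $y-s$ differ by an invertible matrix over $S_w$, and $B_w=A_w$. Both $A$ and $B$ are essentially of finite type over $R$, so they are comparable.

By Proposition \ref{compareprop}(ii), $A_m=B_m$ for some $m$. The ring $A_m$ is an iterated monoidal transform of $A$ by \S\ref{tubesec}, and $B_m=S[z]_{(\fm_S,z)}$ for $z_j=x_j/(\bar t_1\cdots\bar t_r)^m$.
\end{proof}

\begin{thebibliography}{AKMW02}

\bibitem[AKMW02]{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem[AP]{AP} K. Adiprasito and I. Pak, \emph{All triangulations have a common stellar subdivision}, arXiv:2404.05930.

\bibitem[AT17]{AT} D. Abramovich and M. Temkin, \emph{Torification of diagonalizable group actions on toroidal schemes}, J. Algebra \textbf{472} (2017), 279--338.

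\bibitem[AT19]{AT2} D. Abramovich and M. Temkin, \emph{Functorial factorization of birational maps for qe schemes in characteristic 0}, Algebra Number Theory \textbf{13} (2019), 379--424.

\bibitem[BLR90]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Chr81]{Chr} C. Christensen, \emph{Strong domination/weak factorization of three-dimensional regular local rings}, J. Indian Math. Soc. \textbf{45} (1981), 21--47.

\bibitem[Cut99]{Cut99} S. D. Cutkosky, \emph{Local monomialization and factorization of morphisms}, Ast\'erisque \textbf{260} (1999).

\bibitem[Cut07]{Cut07} S. D. Cutkosky, \emph{Toroidalization of dominant morphisms of 3-folds}, Mem. Amer. Math. Soc. \textbf{190} (2007), no. 890.

\bibitem[Cut15]{Cut15} S. D. Cutkosky, \emph{Counterexamples to local monomialization in positive characteristic}, Math. Ann. \textbf{362} (2015), 321--334.

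\bibitem[dJ96]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[ILO14]{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

\bibitem[Kar05]{Karu} K. Karu, \emph{Local strong factorization of toric birational maps}, J. Algebraic Geom. \textbf{14} (2005), 165--175.

\bibitem[NS14]{NS} J. Novacoski and M. Spivakovsky, \emph{Reduction of local uniformization to the rank one case}, in: Valuation theory in interaction, Eur. Math. Soc., 2014, 404--431.

\bibitem[PS26]{PS} A. Perry and S. Schreieder, \emph{Resolution of singularities in large characteristic}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[Sal72]{Sally} J. Sally, \emph{Regular overrings of regular local rings}, Trans. Amer. Math. Soc. \textbf{171} (1972), 291--300.

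\bibitem[Sha73]{Shannon} D. Shannon, \emph{Monoidal transforms of regular local rings}, Amer. J. Math. \textbf{95} (1973), 294--320.

\bibitem[TZ26]{TZ} Y. Tschinkel and Z. Zhang, \emph{Oda's conjecture in dimension 3}, arXiv:2612.15257.

\bibitem[W{\l}o03]{W} J. W{\l}odarczyk, \emph{Toroidal varieties and the weak factorization theorem}, Invent. Math. \textbf{154} (2003), 223--331.

\end{thebibliography}
\end{document}
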